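\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}

\title{Banach spaces with a prescribed classification of complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every analytic equivalence relation $E$ we construct a separable real Banach space whose complex structures, taken up to isomorphism and conjugation, correspond bijectively and in a Borel way to the classes of $E$.
\end{abstract}
\maketitle

\section{Introduction}

A complex structure on a real Banach space $X$ is a bounded operator $I$ with $I^2=-Id$. Letting $i$ act as $I$ and passing to an equivalent norm, one gets a complex Banach space $X^I$. We call $I$ and $J$ equivalent, and write $I\sim J$, when $X^I$ and $X^J$ are isomorphic over $\mb C$, that is, when $J=TIT^{-1}$ for some automorphism $T$ of $X$. Complex structures come in pairs, $X^{-I}$ being the conjugate of $X^I$. We write $I\approx J$ when $I\sim J$ or $I\sim -J$.

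Some spaces have no complex structure. This is the case for the James space \cite{D}, for a uniformly convex space of S. Szarek \cite{S}, and for the space of W. T. Gowers and B. Maurey \cite{GM}. The classical spaces have exactly one, by an argument of N. Kalton (see \cite{FG}). Uniqueness fails in general: J. Bourgain \cite{B} and Kalton \cite{K} found structures $I$ with $I\not\sim -I$.

Later work concentrated on the number of equivalence classes. R. Anisca \cite{A} obtained a continuum of them, and V. Ferenczi \cite{F} obtained every finite number. W. Cuellar Carrera \cite{C} constructed a separable space with $\omega$ classes and a nonseparable one with $\omega_1$ classes, and asked whether $\omega_1$ can occur in a separable space.

For separable $X$ one can ask for much more than a number. The complex structures form a standard Borel space $\mc C(X)$, on which $\sim$, and hence $\approx$, is an analytic equivalence relation. This setting is due to Anisca, Ferenczi and Y. Moreno \cite{AFM}. They found a space for which the relation $E_1$ is Borel reducible to $\sim$. They asked for a space where $\sim$ is complete among analytic equivalence relations, as isomorphism of separable Banach spaces is \cite{FLR}. Both questions are instances of one problem: \emph{which classification problems arise from the complex structures of a single separable space?}

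We show that, up to conjugation, all of them do. Given an analytic equivalence relation $E$ on $2^{\mb N}$, we construct a separable space $\mf X_E$ and a strongly continuous family $(J_\sigma)_{\sigma\in2^{\mb N}}$ of complex structures on it, such that $J_\sigma\sim J_\tau$ exactly when $\sigma E\tau$, and $J_\sigma\sim -J_\tau$ never holds. The main point is that there is nothing else: \emph{every} complex structure on $\mf X_E$ is equivalent to some $\pm J_\sigma$, and $\sigma$ can be found in a Borel way. Two particular choices of $E$ answer the two questions above.

In the examples of \cite{F,C}, a complex structure amounts to choosing a sign on each of several pieces of the space. One is tempted to use one piece for each class of $E$. But a separable space has no uncountable decomposition, and if the sign can be changed on any one piece, then it can be changed on two. We deal with both difficulties inside a Banach algebra. Its elements consist of a measure on a semigroup of pairs of binary sequences, a second measure which records witnesses for $E$, and a sequence of paths of matrices. The paths force the sign to change in rank exactly one. We then realize this algebra as the operators on a space of James type modulo an ideal, and add a universal space which absorbs the ideal.

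Several ingredients have predecessors. The space of James type is a variant of the sums of J. Lindenstrauss \cite{Li} and S. Bellenot \cite{Be}, with lacunary weights as in the James-like space of \cite{ALT}. The action of operators on $X^{**}/X$ is studied in \cite{GST}, and Step II below is modelled on the factorization of weakly compact operators on the James space \cite{La}. Step III is a primariness argument, in the spirit of Kalton's. Paths of matrices with boundary conditions are familiar from the Elliott--Thomsen $C^*$-algebras. R. Liu and J. Shen \cite{LS} recently realized certain inverse limits of finite dimensional algebras as Calkin algebras, by different methods. The form of our result has a model theoretic precedent in \cite{FM}.

\section{Construction of the space $\mf X_E$}

Throughout, $E$ is a fixed analytic equivalence relation on $2^{\mb N}$. The space will be a direct sum $\mf X_E=\mf J\oplus U$, where only $\mf J$ depends on $E$.

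\subsection{Basic notation}
We let $\mb N=\{0,1,\dots\}$, and we refer to \cite{LT} and \cite{Ke} for standard facts on Banach spaces and on descriptive set theory. The length of a finite or infinite sequence $s$ is $|s|\le\omega$. Its initial segment of length $\min(k,|s|)$ is $s|k$, and $s\wedge t$ is the longest common initial segment of $s$ and $t$. The Borel structure of $\mc L(X)$ and of $\mc C(X)$ comes from the strong operator topology. The complexification $X_{\mb C}$ has the norm $\|u+iv\|=\sup_\theta\|u\cos\theta+v\sin\theta\|$.

We abbreviate ``unconditional finite dimensional decomposition'' to UFDD. There is a real space $U_0$ with a $1$-UFDD in which every real space with a UFDD embeds complementably \cite{PW}. To obtain it as in \cite{Sc}, let $(G_n)$ list infinitely often each span of finitely many vectors from a countable dense subset of $C[0,1]$, and complete $\bigoplus G_n$ under $\max_{\pm}\|\sum\pm x_n\|$. By a small perturbation, every UFDD is equivalent to a subsequence of this one.

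Put $U=\ell_2(U_0)$. By Pe\l czy\'nski's decomposition method, $N\oplus U\simeq U$ for every complemented subspace $N$ of $U$, and the same holds over $\mb C$ for $U_{\mb C}$. If $T=\sum T_k$, where the $T_k$ have finite rank and the series converges unconditionally at each point, then $T$ factors through $U$. Indeed, it factors through the space of unconditionally summable sequences $(y_k)$ with $y_k$ in the range of $T_k$, and this space has a UFDD.

\subsection{Definition of the algebra}
Choose a tree $\mc T$ on $2\times2\times\mb N$ such that $\sigma E\tau$ if and only if $(\sigma,\tau,\alpha)$ is a branch of $\mc T$ for some $\alpha$. We may assume that only even numbers occur in the third coordinate. For each $k$ we add to $\mc T$ all triples $(u,v,w)$ of length at most $k$ in which $w$ is constantly $2k+1$. This creates no new branch. Now for all finite binary $u,v$ of equal length there is $w$ with $(u,v,w)\in\mc T$.

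Let $S$ be the set of pairs $(s,t)$ of binary sequences with $|s|=|t|\le\omega$. For a tree $\mc R$ on a countable set, let $S[\mc R]$ be the set of triples $(s,t,l)$, where $(s,t)\in S$ and $l$ is a node or a branch of $\mc R$ with $|l|=|s|$. Writing $k=|t\wedge s'|$, we define
\[
(s,t)(s',t')=(s|k,\,t'|k),\qquad (s,t,l)(s',t')=(s|k,\,t'|k,\,l|k),\qquad (s,t)(s',t',l)=(s|k,\,t'|k,\,l|k).
\]
These products are associative: in a product of three factors, either bracketing truncates at $\min(|t\wedge s'|,|t'\wedge s''|)$. They also commute with truncation at any level $n$. Each of $S$ and $S[\mc R]$ is the inverse limit of its countable sets of truncations, so it is a Polish space on which the products are continuous. Under convolution, the complex Borel measures $M(S)$ form a Banach algebra, and $M(S[\mc R])$ is a bimodule over it.

Let $M_{2^k}$ denote the complex matrices indexed by the binary sequences of length $k$, with the Hilbert operator norm and matrix units $\mathbf e_{u,v}$. Define $\rho_k:M(S)\to M_{2^k}$ by
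\[
\rho_k(\mu)_{u,v}=\mu\{(s,t): s|k=u,\ t|k=v\}.
\]
Thus $\rho_k(\delta_{s,t})$ is $\mathbf e_{s|k,t|k}$ if $|s|\ge k$, and $0$ otherwise. The $\rho_k$ are contractive homomorphisms, and together they determine $\mu$.

Consider the following maps from $S$ and from $S[\mc T]$ into $S[2^{<\mb N}]$:
\begin{align*}
d_1(s,t)&=(s,t,s), & \partial_1(s,t,(u,v,w))&=(s,t,u),\\
d_2(s,t)&=(s,t,t), & \partial_2(s,t,(u,v,w))&=(s,t,v).
\end{align*}
They act on measures by push-forward, and we put $D=d_1-d_2$ and $\partial=\partial_1-\partial_2$. Clearly $\partial$ is a bimodule map. For $x,y\in S$ we have $d_1(xy)=d_1(x)y$, $d_2(xy)=xd_2(y)$ and $d_2(x)y=xd_1(y)$, so $D$ is a derivation. Therefore
\[
\mc B=\{(\mu,\beta)\in M(S)\times M(S[\mc T]): D\mu=\partial\beta\},\qquad (\mu,\beta)(\mu',\beta')=(\mu\mu',\ \mu\beta'+\beta\mu'),
\]
is a complex Banach algebra with the norm $\|\mu\|+\|\beta\|$. Let $\mc B^+$ be its unitization. For $b=\lambda1+(\mu,\beta)$ we call $\mu$ the \emph{measure of} $b$, and we set $\rho_k(b)=\lambda 1+\rho_k(\mu)$. The elements of $\mc B$ killed by all the $\rho_k$ are those with measure $0$. They form an ideal $\mc N$ with $\mc N^2=0$.

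\begin{lem}\label{lemB}
\begin{enumerate}
\item[(a)] If $(\mu,\beta)\in\mc B$, $\sigma,\tau\in2^{\mb N}$ and $\mu\{(\sigma,\tau)\}\ne0$, then $\sigma E\tau$.
\item[(b)] If $(s,t)\in S$ is finite, or is infinite with $sEt$, then $\delta_{s,t}$ is the measure of an element of $\mc B$.
\item[(c)] Given $g_k\in M_{2^k}$ for $k\le n$, there is $b\in\mc B$ with $\rho_k(b)=g_k$ for $k\le n$ and $\rho_k(b)=0$ for $k>n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $Y=\{(\sigma,\tau,l): lE\sigma\}$ is analytic, hence universally measurable. Its preimages under $\partial_1$ and $\partial_2$ coincide, because $uEv$ for every branch $(u,v,w)$ of $\mc T$. So $D\mu(Y)=\partial\beta(Y)=0$. If $\tau$ were not equivalent to $\sigma$, we would have $D\mu(Y)=\mu\{(\sigma,\tau)\}$.

(b) Take $w$ such that $l=(s,t,w)$ is a node or a branch of $\mc T$, and let $\beta=\delta_{s,t,l}$.

(c) Using (b), prescribe $\rho_n$ with pairs of length $n$, then correct $\rho_{n-1}$ with pairs of length $n-1$, and so on.
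\end{proof}

Let $q_k=\mathbf e_{u,u}$, where $u$ is the sequence of $k$ zeros. We define $\mc A$ as the set of pairs $a=(b,(f_k)_{k\in\mb N})$, where $b=\lambda1+(\mu,\beta)\in\mc B^+$ and the $f_k:[0,1]\to M_{2^k}$ are uniformly bounded continuous functions with
\begin{equation}\label{bc}
f_k(0)=\rho_k(b),\qquad f_k(1)=\overline\lambda\,q_k+\lambda(1-q_k).
\end{equation}
With coordinatewise operations and the norm $\max(\|b\|,\sup_k\|f_k\|_\infty)$, this is a unital \emph{real} Banach algebra. The map $a\mapsto\lambda(a)=\lambda$ is a homomorphism of real algebras. The measure of $a$ is that of $b$.

For each binary $u$ of length $k$, fix a continuous path $q_u$ of rank one orthogonal projections from $\mathbf e_{u,u}$ to $q_k$. For $\sigma\in2^{\mb N}$ put
\[
e_\sigma=(\delta_{\sigma,\sigma},0)\in\mc B,\qquad a_\sigma=\big(i(1-2e_\sigma),\ (i(1-2q_{\sigma|k}))_k\big)\in\mc A.
\]
Then $a_\sigma^2=-1$, $\lambda(a_\sigma)=i$ and $\|a_\sigma\|\le3$.

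\begin{pro}\label{rep}
There are a separable real Banach space $V$ and closed subspaces $V_i$ $(i\in\mb N)$ such that $\mc A$ is isometrically isomorphic to $\{a\in\mc L(V): aV_i\subseteq V_i\text{ for all }i\}$. Moreover, there are finite dimensional subspaces $\{0\}=F_0\subseteq F_1\subseteq\cdots$ of $V$, with dense union, such that $a_\sigma F_n\subseteq F_{n+1}$ for all $\sigma$, and $\sigma\mapsto a_\sigma|_{F_n}$ is locally constant.
\end{pro}

\begin{proof}
Let $\|a\|_n$ be computed like $\|a\|$, after truncating $\mu$ and $\beta$ at level $n$ and discarding the $f_k$ with $k>n$. These submultiplicative seminorms increase to $\|a\|$. The Hausdorff completion $\mc A_n$ of $(\mc A,\|\cdot\|_n)$ is a separable Banach algebra, and there are natural contractive homomorphisms $\pi_n:\mc A_{n+1}\to\mc A_n$.

Every bounded sequence $a_n\in\mc A_n$ with $\pi_na_{n+1}=a_n$ comes from an element of $\mc A$. To see this, let $(\mu_n)$ be a bounded consistent sequence of complex measures on the sets of truncations. As $m\to\infty$, the truncation of $|\mu_m|$ at level $n$ increases to a measure $\mu_n'\ge|\mu_n|$, and the $\mu'_n$ are consistent. Kolmogorov's theorem, applied to $\mu_n'$, $\mu_n'+\operatorname{Re}\mu_n$ and $\mu_n'+\operatorname{Im}\mu_n$, gives a measure with truncations $\mu_n$. The same applies to $\beta$. The equation $D\mu=\partial\beta$ and the conditions \eqref{bc} hold because they hold at each level.

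Let $\mc A$ act on $Y=(\sum_n\mc A_n)_{\ell_1}$ by left multiplication; the action is isometric. Consider the operator $y\mapsto(\pi_ny_{n+1})_n$, and the operators which send $y$ to $y_nr$ placed in coordinate $n$, where $r$ runs through a countable dense subset of $\mc A_n$ containing $1$. An operator commuting with all of these preserves each $\mc A_n$ and acts there as left multiplication by some $a_n$, with $\pi_na_{n+1}=a_n$. So their commutant is $\mc A$.

Take $V=Y\oplus_1Y$ with the diagonal action of $\mc A$. Let the $V_i$ be $\{0\}\oplus Y$ and the graphs of $0$, of $Id$ and of the operators just considered. This proves the first assertion. For the second, note that $\|a_\sigma-a_\tau\|_n=0$ when $\sigma|n=\tau|n$. So for a finitely supported $v\in V$, the map $\sigma\mapsto a_\sigma v$ is locally constant and takes finitely many values, all finitely supported. The $F_n$ can then be chosen recursively among the finitely supported vectors.
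\end{proof}

From now on we regard $\mc A$ as a subalgebra of $\mc L(V)$.

\subsection{Definition of the norm}
Let $(|\cdot|_j)_{j\ge1}$ list the norm of $V$ and the seminorms $\operatorname{dist}(\cdot,V_i)$, each infinitely often, with $|\cdot|_1=\|\cdot\|$. Observe that $|av|_j\le\|a\|\,|v|_j$ for $a\in\mc A$. Put $m_j=2^{j^2}$ and $N_j=m_j^2$. For $x:\mb N\to V$ with $x(0)=0$ define
\[
\nu_j(x)=\sup\sum_{l=1}^{N_j}|x(t_l)-x(s_l)|_j,\qquad \|x\|=\Big(\sum_{j\ge1}\frac{\nu_j(x)^2}{m_j^2}\Big)^{1/2},
\]
the supremum being over all $s_1\le t_1\le s_2\le\dots\le t_{N_j}$ in $\mb N$. Then
\begin{equation}\label{var}
\tfrac12\sup_n\|x(n)\|\le\|x\|\le\sum_{n\ge1}\|x(n)-x(n-1)\|,
\end{equation}
and $\nu_j(x\circ\phi)\le\nu_j(x)$ for every nondecreasing $\phi:\mb N\to\mb N$ with $\phi(0)=0$.

Let $\widetilde{\mf J}$ be the Banach space of those $x$ with $\|x\|<\infty$ and $x(n)\in F_n$ for all $n$. Every such $x$ converges in $V$. Otherwise there would be $\delta>0$ with $\nu_j(x)\ge\delta N_j$ whenever $|\cdot|_j$ is the norm. Let $Lx$ be the limit of $x$, and define
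\[
\mf J=\ker L,\qquad \mf X_E=\mf J\oplus U.
\]

\begin{pro}\label{bid}
The coordinates form a shrinking finite dimensional decomposition of $\mf J$. The bidual $\mf J^{**}$ is canonically isomorphic to $\widetilde{\mf J}$, with weak$^*$ convergence on bounded sets given by pointwise convergence, and $L$ induces an isomorphism of $\mf J^{**}/\mf J$ onto $V$.
\end{pro}

\begin{proof}
Let $P_nx=x1_{[0,n]}$. At most one of the intervals $[s_l,t_l]$ has $s_l\le n<t_l$, so $\nu_j(P_nx)\le2\nu_j(x)$. For $x\in\mf J$ we have $\nu_j(x-P_nx)\le2N_j\sup_{m>n}\|x(m)\|\to0$, and so $P_nx\to x$ by dominated convergence.

Each $\nu_j/m_j$ is a continuous seminorm on $(\sum F_n)_{c_0}$. If $Y_j$ is the corresponding completion, then $\mf J$ embeds diagonally and isometrically into $(\sum Y_j)_{\ell_2}$. A bounded pointwise null sequence in $\mf J$ is weakly null in $(\sum F_n)_{c_0}$, hence in each $Y_j$, hence in $\mf J$. So the decomposition is shrinking, and $\mf J^{**}$ consists of the $x$ with $\sup_n\|P_nx\|<\infty$ (see \cite[1.b.2]{LT}). By Fatou's lemma these are the elements of $\widetilde{\mf J}$. Finally, $L$ is onto by \eqref{var} and the density of $\bigcup F_n$.
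\end{proof}

In particular $\mf J^{**}$ is separable, so neither $\mf J$ nor $\mf J^*$ contains $c_0$.

\section{Complex structures on $\mf X_E$}

\begin{teo}\label{main}
There is a strongly continuous family $(J_\sigma)_{\sigma\in2^{\mb N}}$ of complex structures on the separable real Banach space $\mf X_E$ with the following properties.
\begin{enumerate}
\item There are Borel maps $\eta:\mc C(\mf X_E)\to\{-1,1\}$ and $\varsigma:\mc C(\mf X_E)\to2^{\mb N}$ such that $I\sim\eta(I)J_{\varsigma(I)}$ for every complex structure $I$.
\item If $\sigma E\tau$, then $J_\sigma\sim J_\tau$.
\item If $\eta=\pm1$ and $\mf X_E^{J_\sigma}$ is isomorphic to a complemented subspace of $\mf X_E^{\eta J_\tau}$, then $\eta=1$ and $\sigma E\tau$.
\end{enumerate}
\end{teo}

The proof reduces everything to the square roots of $-1$ in $\mc A$. By Proposition \ref{bid}, the identity $LT^{**}=\Phi(T)L$ defines a bounded unital homomorphism $\Phi:\mc L(\mf J)\to\mc L(V)$. For $v\in F_r$ it is given by
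\begin{equation}\label{phi}
\Phi(T)v=\lim_n\lim_m\,\big(T(v1_{[r,m]})\big)(n),
\end{equation}
so $\Phi$ is Borel. We divide the argument into four steps. The first three are proved in the Appendix.

\medskip\noindent
{\bf Step I.} The range of $\Phi$ is $\mc A$.

\medskip\noindent
{\bf Step II.} An operator $T$ on $\mf J$ has $\Phi(T)=0$ if and only if it factors through $U$.

\medskip\noindent
{\bf Step III.} For every complex structure $I$ on $\mf X_E$ we have $\mf X_E^I\simeq\mf X_E^I\oplus U_{\mb C}$.

\medskip
We call two elements $a,a'$ of a unital algebra \emph{similar} if $a'=gag^{-1}$ for some invertible element $g$ of that algebra.

\medskip\noindent
{\bf Step IV.} Let $a\in\mc A$ satisfy $a^2=-1$, so that $\lambda(a)=\eta i$ with $\eta=\pm1$. Then the measure of $a$ has an atom of the form $(\sigma,\sigma)$ with $\sigma\in2^{\mb N}$, and for every such $\sigma$ the element $a$ is similar to $\eta a_\sigma$. Moreover, $a_\sigma$ and $a_\tau$ are similar whenever $\sigma E\tau$.

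\begin{proof}[Proof of Step IV]
We may assume that $\eta=1$. Then $a=(i(1-2p),(i(1-2p_k))_k)$, where $p=(\mu,\beta)$ is an idempotent of $\mc B$ and, by \eqref{bc}, $p_k$ is a path of idempotents from $\rho_k(p)$ to $q_k$. In particular \emph{every $\rho_k(p)$ has rank one}. The measure of $a$ is $-2i\mu$.

\medskip
{\bf Claim 1.} There is $\sigma\in2^{\mb N}$ with $\mu\{(\sigma,\sigma)\}\ne0$.

The sets $\{(s,t):|s|\ge k,\ s|k=t|k\}$ have measure $\tr\rho_k(\mu)=1$, and they decrease to $\Delta=\{(\sigma,\sigma):\sigma\in2^{\mb N}\}$. So $\mu(\Delta)=1$. A product in $S$ equals $(\sigma,\sigma)$ exactly when it has the form $(\sigma,\tau)(\tau,\sigma)$. Since $\mu=\mu\mu$, Fubini's theorem gives, for every Borel set $Y\subseteq2^{\mb N}$,
\[
\mu\{(\sigma,\sigma):\sigma\in Y\}=\int_{Y\times2^{\mb N}}\mu\{(\tau,\sigma)\}\,d\mu(\sigma,\tau).
\]
The integrand vanishes outside a countable set. So $\mu$ is purely atomic on $\Delta$, and the claim follows.

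\medskip
{\bf Claim 2.} Let $p\in\mc B$ be any idempotent such that all the $\rho_k(p)$ have rank one and the measure of $p$ has an atom at $(\sigma,\sigma)\in\Delta$. Then $p=ge_\sigma g^{-1}$ for some invertible $g\in1+\mc B$.

The entries $c_k=\rho_k(p)_{\sigma|k,\sigma|k}$ converge to the mass of the atom, so only finitely many vanish. Each $\rho_k(p)$ has trace $1$, hence a nonzero diagonal entry. By Lemma \ref{lemB}(c) there is $g_0\in1+\mc B$ such that $\rho_k(g_0)$ is a transposition moving such an entry to the position $\sigma|k$ when $c_k=0$, and is the identity otherwise. As $g_0^2\in1+\mc N$, this element is invertible. Replacing $p$ by $g_0pg_0^{-1}$, we may assume that $\inf_k|c_k|>0$.

Write $e=e_\sigma$. The measure of any element of $e\mc Be$ is carried by $\{(\sigma|k,\sigma|k):k\le\omega\}$. Conversely, every measure $\gamma$ on this set has $D\gamma=0$, so $(\gamma,0)\in e\mc Be$. The map $\gamma\mapsto(\rho_k(\gamma)_{\sigma|k,\sigma|k})_k$ identifies these measures with the algebra of scalar sequences of bounded variation. The measure of $epe$ corresponds to $(c_k)$, and $(1/c_k)$ also has bounded variation. So $epe$ is invertible in $e\mc Be$ modulo $\mc N$. Since $\mc N^2=0$, it has an inverse $h$ in $e\mc Be$.

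Put $x=ph$. Then
\[
ex=e,\qquad xe=x,\qquad px=x,\qquad x^2=x.
\]
It follows that $xp$ is an idempotent in $p\mc Bp$. Since $e(xp)x=e$, no $\rho_k(xp)$ is zero. But $\rho_k(p)$ has rank one, so $\rho_k(xp)=\rho_k(p)$ for all $k$. The idempotent $p-xp$ thus lies in $\mc N$, and hence $xp=p$. These relations show that $n_1=x-e$ and $n_2=p-x$ have square zero, and that
\[
(1+n_1)e=x(1+n_1),\qquad (1-n_2)x=p(1-n_2).
\]
We take $g=(1-n_2)(1+n_1)$.

\medskip
{\bf Claim 3.} Let $a,a'\in\mc A$ be square roots of $-1$ with $\lambda(a)=\lambda(a')=i$, given by idempotents $p,p'$ and paths $p_k,p_k'$ as above. If $p'=gpg^{-1}$ with $g\in1+\mc B$ invertible, then $a$ and $a'$ are similar in $\mc A$.

Let $C$ bound all the $p_k$ and $p'_k$, and fix $k$. Let $r(t)$ be the orthogonal projection onto the range of $p_k(t)$. This is a continuous path ending at $q_k$, so $r=wq_kw^*$ for a continuous path $w$ of unitaries with $w(1)=1$. The path $n=p_k-r$ satisfies $n^2=0$, $n(1)=0$ and $p_k=(1-n)r(1+n)$. Thus $u=(1-n)w$ has
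\[
p_k=uq_ku^{-1},\qquad u(1)=1,\qquad \|u^{\pm1}\|_\infty\le C+2.
\]
Choose $u'$ for $p'_k$ in the same way. The matrix $z=u'(0)^{-1}\rho_k(g)u(0)$ commutes with the self-adjoint matrix $q_k$. So $z=\exp(iH)|z|$, where $H$ is self-adjoint and both $H$ and $|z|$ commute with $q_k$. Put
\[
g_k(t)=u'(t)\,\exp(i(1-t)H)\,|z|^{1-t}\,u(t)^{-1}.
\]
Then $g_k(0)=\rho_k(g)$, $g_k(1)=1$ and $g_kp_kg_k^{-1}=p_k'$, and $\|g_k^{\pm1}\|_\infty$ is bounded independently of $k$. Hence $(g,(g_k)_k)$ is an invertible element of $\mc A$ which carries $a$ to $a'$.

\medskip
The three claims give the first assertion. Now let $\sigma E\tau$. By Lemma \ref{lemB}(b) there is $g\in1+\mc B$ with measure $\delta_{\sigma,\tau}+\delta_{\tau,\sigma}-\delta_{\sigma,\sigma}-\delta_{\tau,\tau}$. Each $\rho_k(g)$ is the permutation matrix which exchanges $\sigma|k$ and $\tau|k$. So $g^2\in1+\mc N$, the element $g$ is invertible, and the idempotent $ge_\sigma g^{-1}$ has measure $\delta_{\tau,\tau}$. By Claim 2, $e_\sigma$ is carried to $e_\tau$ by an invertible element of $1+\mc B$. By Claim 3, $a_\sigma$ and $a_\tau$ are similar.
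\end{proof}

Write an operator $T$ on $\mf X_E=\mf J\oplus U$ as a matrix $(T_{kl})$, and set $\Phi(T)=\Phi(T_{11})$. By Steps I and II, this is a Borel unital homomorphism from $\mc L(\mf X_E)$ onto $\mc A$. Since $U\simeq U\oplus U$, its kernel consists of the operators which factor through $U$.

Given a complex structure $I$ on $\mf X_E$ and real operators $B:U\to\mf X_E$ and $C:\mf X_E\to U$, the formulas
\begin{equation}\label{cx}
B^I(u+iv)=Bu+IBv,\qquad C^Ix=Cx-iCIx
\end{equation}
define $\mb C$-linear operators $B^I:U_{\mb C}\to\mf X_E^I$ and $C^I:\mf X_E^I\to U_{\mb C}$.

\begin{pro}\label{sim}
Two complex structures $I,J$ on $\mf X_E$ are equivalent if and only if $\Phi(I)$ and $\Phi(J)$ are similar in $\mc A$.
\end{pro}

\begin{proof}
Necessity is clear. Suppose that $\Phi(J)=g\Phi(I)g^{-1}$, and choose operators $G,H$ with $\Phi(G)=g$ and $\Phi(H)=g^{-1}$. Replacing them by $\frac12(G-JGI)$ and $\frac12(H-IHJ)$ does not change their images under $\Phi$. So we may assume that $G:\mf X_E^I\to\mf X_E^J$ and $H:\mf X_E^J\to\mf X_E^I$ are $\mb C$-linear.

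The operator $K=Id-HG$ has a real factorization $K=BC$ through $U$. As $K$ commutes with $I$, we get $B^IC^I=K-IKI=2K$. So $K$ factors $\mb C$-linearly through $U_{\mb C}$, and the same holds for $Id-GH$. Define
\[
\iota:\mf X_E^I\to\mf X_E^J\oplus U_{\mb C},\quad \iota x=(Gx,C^Ix),\qquad\text{and}\qquad \pi(y,u)=Hy+\tfrac12B^Iu.
\]
Then $\pi\iota=Id$, so $\mf X_E^J\oplus U_{\mb C}\simeq\mf X_E^I\oplus N$, where $N$ is the range of the projection $Id-\iota\pi$. All four matrix entries of this projection factor through $U_{\mb C}$. Hence $N$ embeds complementably into $U_{\mb C}$, and $N\oplus U_{\mb C}\simeq U_{\mb C}$. Adding $U_{\mb C}$ to both sides gives $\mf X_E^J\oplus U_{\mb C}\simeq\mf X_E^I\oplus U_{\mb C}$, and Step III finishes the proof.
\end{proof}

\begin{pro}\label{lift}
There is a strongly continuous family of complex structures $J_\sigma$ on $\mf X_E$ with $\Phi(J_\sigma)=a_\sigma$.
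\end{pro}

\begin{proof}
Let $\mf J_u$ be the completion of the finitely supported elements of $\mf J$ under the norm $\sup_\epsilon\|\epsilon x\|$, where $\epsilon$ runs through $\{-1,1\}^{\mb N}$. It has a UFDD and is continuously included in $\mf J$. Put
\[
(\Sigma x)(n)=x(n-1),\qquad (T_\sigma x)(n)=a_\sigma x(n-1)\qquad(n\ge1),
\]
with value $0$ at $n=0$. By Proposition \ref{rep}, these are commuting operators of norm at most $3$ on both $\mf J$ and $\mf J_u$, and $T_\sigma$ is strongly continuous in $\sigma$. We have $T_\sigma^2=-\Sigma^2$, and $\Phi(T_\sigma)=a_\sigma$ by \eqref{phi}.

The operator $Id-\Sigma$ is bounded from $\mf J$ into $\mf J_u$. Indeed, for any $N_j$ distinct values of $n$ the sum of the numbers $|x(n)-x(n-1)|_j$ is at most $\nu_j(x)$. Applying this separately to the left and to the right ends of the nondegenerate intervals $[s_l,t_l]$ gives $\nu_j(\epsilon(x-\Sigma x))\le2\nu_j(x)$. So the matrix
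\[
\begin{pmatrix}T_\sigma&-(Id+\Sigma)\\ Id-\Sigma&-T_\sigma\end{pmatrix}
\]
defines an operator on $\mf J\oplus\mf J_u$. Its square is diagonal, with both entries equal to $T_\sigma^2-(Id-\Sigma^2)=-Id$. Now identify $U$ with $\mf J_u\oplus U\oplus U$, and let $J_\sigma$ act as $(u,v)\mapsto(-v,u)$ on the last two summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(J_\sigma)$ be given by Proposition \ref{lift}. Statement (2) follows from Step IV and Proposition \ref{sim}.

For (1), let $I$ be a complex structure. Define $\eta(I)$ by $\lambda(\Phi(I))=\eta(I)i$, and let $\mu_I$ be the measure of $\Phi(I)$. The image of $\Phi(I)$ in $\mc A_n$ is obtained by evaluating $\Phi(I)$ at a fixed vector of $V$, namely the unit of $\mc A_n$. So it is a Borel function of $I$. It follows that $\eta$ is Borel, and so is
\[
(I,\sigma)\mapsto\mu_I\{(\sigma,\sigma)\}=\lim_k\rho_k(\mu_I)_{\sigma|k,\sigma|k}.
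\]
The Borel set where this function is nonzero has countable sections, and they are nonempty by Step IV. By the Lusin--Novikov theorem \cite[18.10]{Ke} it contains the graph of a Borel map $\varsigma$. Step IV and Proposition \ref{sim} give $I\sim\eta(I)J_{\varsigma(I)}$.

For (3), apply $\Phi$ to a complemented embedding and to a left inverse of it. We get $g,h\in\mc A$ with $hg=1$ and $ga_\sigma=\eta a_\tau g$. Since $\lambda(g)\ne0$, applying $\lambda$ shows that $\eta=1$. Let $g_0,h_0$ be the components of $g,h$ in $\mc B^+$. Then $g_0e_\sigma=e_\tau g_0$, so $x=e_\tau g_0e_\sigma$ satisfies $h_0x=e_\sigma$. The measure of $x$ is carried by $\{(\tau|k,\sigma|k):k\le\omega\}$. The measures carried by the finite pairs form an ideal of $M(S)$ which does not contain $\delta_{\sigma,\sigma}$. Hence the measure of $x$ has an atom at $(\tau,\sigma)$, and $\tau E\sigma$ by Lemma \ref{lemB}(a).
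\end{proof}

Two equivalence relations on standard Borel spaces are \emph{classwise Borel isomorphic} if there are Borel reductions in both directions which induce mutually inverse bijections between the quotients. Let $E\oplus E$ denote the disjoint union of two copies of $E$.

\begin{cor}\label{all}
Let $E$ be an analytic equivalence relation on a nonempty standard Borel space. There is a separable real Banach space $X$ such that $(\mc C(X),\approx)$ is classwise Borel isomorphic to $E$, and $(\mc C(X),\sim)$ is classwise Borel isomorphic to $E\oplus E$.
\end{cor}

\begin{proof}
There is a Borel surjection from $2^{\mb N}$ onto the domain of $E$ which has a Borel section. Pull $E$ back along it and apply Theorem \ref{main}.
\end{proof}

Since $\approx$ is always analytic \cite[Lemma 2.18]{AFM}, this describes all the possibilities for $\approx$. It also shows that $\sim$ itself can have the Borel degree of any analytic $E$ to which $E\oplus E$ reduces. Examples are $E_0$, $E_1$ and isomorphism of countable graphs. Two further cases settle the questions from \cite{AFM} and \cite{C} quoted in the Introduction.

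\begin{cor}
There is a separable real Banach space on which equivalence of complex structures is a complete analytic equivalence relation. There is also one with exactly $\omega_1$ complex structures up to isomorphism.
\end{cor}

\begin{proof}
For the first assertion take $E$ complete. For the second, declare two binary relations on $\mb N$ equivalent if they are isomorphic or if neither is a well-order. This is an analytic equivalence relation with $\omega_1$ classes.
\end{proof}

\section{Questions and observations}

Since $\sigma\mapsto J_\sigma$ is continuous, Theorem \ref{main} also gives information on individual classes.

\begin{pro}
There is a separable real Banach space $X$ such that $\mc C(X)$ is nonempty and none of its $\sim$-classes is Borel.
\end{pro}

\begin{proof}
Take a non-Borel analytic subset of a linearly independent Cantor set in $\mb Z_2^{\mb N}$. The subgroup $H$ it generates is analytic and not Borel. Let $E$ be the coset relation of $H$. The preimage of the class of $\pm J_\sigma$ under $\tau\mapsto\pm J_\tau$ is $\sigma+H$.
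\end{proof}

Our construction has two limitations. First, no complex structure on $\mf X_E$ is equivalent to its conjugate. This is why Corollary \ref{all} gives $E\oplus E$, rather than $E$, for the relation $\sim$.

\medskip\noindent
{\bf Question 1.} Is every analytic equivalence relation classwise Borel isomorphic to $(\mc C(X),\sim)$ for a separable space $X$ on which $I\sim-I$ for all $I$?

\medskip
Second, the space is not reflexive, and the argument uses this through $\mf J^{**}/\mf J$.

\medskip\noindent
{\bf Question 2.} Can the space in Corollary \ref{all} be taken reflexive, or uniformly convex?

\section{Appendix}

Here we prove Steps I, II and III. These proofs use nothing about $\mc A$ beyond Proposition \ref{rep}.

\subsection{Proof of Step I}
Let $T\in\mc L(\mf J)$, $a=\Phi(T)$ and $v\in\bigcup F_n$. For large $r$ put $y_r=T^{**}(v1_{[r,\infty)})$. Then $y_r(n)\to av$ as $n\to\infty$. Also $y_r\to0$ pointwise as $r\to\infty$, by weak$^*$ continuity of $T^{**}$.

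Fix $j$ and $\varepsilon>0$, and write $N=N_j$, an even number. We can choose recursively $0<r_1<t_1<r_2<\dots<r_N<t_N$ so that $y_{r_k}(t_l)$ is within $\varepsilon$ of $av$ for $k\le l$, and within $\varepsilon$ of $0$ for $k>l$. The vector
\[
x=\sum_{k=1}^N(-1)^{k+1}v1_{[r_k,\infty)}
\]
belongs to $\mf J$. The value $(Tx)(t_l)$ is within $N\varepsilon$ of $av$ for odd $l$, and within $N\varepsilon$ of $0$ for even $l$. Hence $\nu_j(Tx)\ge N(|av|_j-2N\varepsilon)$. On the other hand $x$ has $N$ jumps, each equal to $\pm v$, so $\nu_i(x)\le\min(N_i,N)|v|_i$ for all $i$. Letting $\varepsilon\to0$ we obtain
\[
m_j|av|_j\le\|T\|\Big(m_j|v|_j+\|v\|\sum_{i<j}m_i+\|v\|\,m_j^2\sum_{i>j}\frac1{m_i}\Big).
\]
The last two terms are $o(m_j)$. Every seminorm occurs infinitely often in our list, so $|av|_j\le\|T\|\,|v|_j$ for all $j$. By density this holds for all $v\in V$. Thus $a$ preserves every $V_i$, and $a\in\mc A$.

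Conversely, let $a\in\mc A$. Choose $0=r_0<r_1<\cdots$ and linear maps $a_n:F_n\to F_{r_n}$ with $\|a_n-a|_{F_n}\|\le2^{-n}$. For $x\in\mf J$ put
\[
(Tx)(m)=a_nx(n)\qquad\text{when } r_n\le m<r_{n+1}.
\]
The sequence $(ax(n))_n$ has norm at most $\|a\|\|x\|$. By \eqref{var}, the sequence $(a_nx(n)-ax(n))_n$ has norm at most $4\|x\|$. Since $Tx$ is the composition of their sum with a nondecreasing map, $T$ is bounded on $\mf J$. Formula \eqref{phi} gives $\Phi(T)=a$. \qed

\subsection{Proof of Step II}
Note that $\Phi(T)=0$ means $T^{**}\mf J^{**}\subseteq\mf J$.

Suppose that $T=BC$ with $C:\mf J\to U$ and $B:U\to\mf J$, and let $Q_k$ be the coordinate projections of a UFDD of $U$. For $x^*\in\mf J^*$ and $x^{**}\in\mf J^{**}$, consider the series $\sum(BQ_kC)^*x^*$ in $\mf J^*$ and $\sum(BQ_kC)^{**}x^{**}$ in $\mf J$. Their signed partial sums are bounded. Neither space contains $c_0$, so both series converge in norm, by the Bessaga--Pe\l czy\'nski theorem. The first has sum $T^*x^*$ for every $x^*$, and therefore the second has sum $T^{**}x^{**}$. So $T^{**}x^{**}\in\mf J$.

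Conversely, suppose that $\Phi(T)=0$. For $v\in F_n$, the vectors $T^{**}(v1_{[r,\infty)})$, $r>n$, lie in $\mf J$ and form a weakly null sequence. We apply Mazur's theorem simultaneously to the vectors of a basis of $F_n$. This gives recursively integers $0=n_0<n_1<\cdots$ and convex combinations $\theta_k$ of the functions $1_{[r,\infty)}$ with $r\in B_k=(n_k,n_{k+1}]$, such that
\begin{equation}\label{small}
\|T^{**}(\theta_kv)\|\le2^{-k}\|v\|\qquad(v\in F_{n_k}).
\end{equation}
Let $x\in\mf J$ be finitely supported. Put $n_{-1}=0$ and
\[
v_k(x)=x(n_k)-x(n_{k-1}),\qquad \Pi x=\sum_k\theta_kv_k(x),\qquad y=x-\Pi x.
\]
For $n\in B_k$ we have $(\Pi x)(n)=x(n_{k-1})+\theta_k(n)v_k(x)$. So $\Pi x$ is finitely supported and equals $\int_0^1x\circ\phi_u\,du$, where $\phi_u(0)=0$ and, for $n\in B_k$, $\phi_u(n)$ is $n_k$ if $\theta_k(n)>u$ and $n_{k-1}$ otherwise. Each $\phi_u$ is nondecreasing. Hence $\nu_j(\Pi x)\le\nu_j(x)$ and $\nu_j(y)\le2\nu_j(x)$.

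For $n\in B_k$ we also have $y(n)=x(n)-x(n_k)+(1-\theta_k(n))v_k(x)$. Consequently, for every set $K$ of at most $N_j$ indices,
\begin{equation}\label{blocks}
\sum_{k\in K}\max_{n\in B_k}|y(n)|_j\le2\nu_j(x).
\end{equation}
Let $\epsilon$ be a sequence of signs which is constant on each $B_k$. For $s\le t$,
\[
\epsilon(t)y(t)-\epsilon(s)y(s)=\epsilon(s)(y(t)-y(s))+(\epsilon(t)-\epsilon(s))y(t).
\]
The last term vanishes when $s$ and $t$ lie in the same block. Among successive intervals $[s_l,t_l]$, those which are not inside one block have their right ends in distinct blocks. So \eqref{blocks} gives $\nu_j(\epsilon y)\le6\nu_j(x)$, and $\|\epsilon y\|\le6\|x\|$. Finally,
\[
Tx=\sum_kT\big(1_{B_k}(x-\Pi x)\big)+\sum_kT^{**}(\theta_kv_k(x)).
\]
Each term is a finite rank operator applied to $x$. By the last estimate and \eqref{small}, the signed partial sums of both series are uniformly bounded operators. The series therefore converge unconditionally at every $x\in\mf J$, and $T$ factors through $U$. \qed

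\subsection{Proof of Step III}
We shall show that every operator on $U$ can be compressed to one which is close to a diagonal operator with real scalar blocks. We start in finite dimensions.

\begin{lem}\label{pauli}
Let $G\neq\{0\}$ be a finite dimensional real normed space and $\varepsilon>0$. There are a finite dimensional real vector space $H$, a finite set $\Gamma$, and linear maps $R_g:G\to H$ and $Q_g:H\to G$ $(g\in\Gamma)$ such that:
\begin{enumerate}
\item[(a)] $Q_gR_g=Id$, and $\|Q_gR_h\|\le\varepsilon$ for $g\ne h$;
\item[(b)] the $Q_g$ separate the points of $H$;
\item[(c)] for every linear map $t$ on $H$, the average of the maps $Q_gtR_g$ is a real multiple of $Id$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=2^r$ be large, $H=\ell_2(\mb Z_2^r)$ and $\Gamma=\mb Z_2^r\times\mb Z_2^r$. For $g=(c,d)$ put $(W_gf)(z)=(-1)^{d\cdot z}f(z+c)$. These orthogonal maps form a basis of $\mc L(H)$, and $W_g^*W_h=\pm W_{g+h}$. For $h\ne0$, the map $W_h$ has trace zero, commutes with half of the $W_g$, and anticommutes with the other half. So for every $t$, the averages of $W_g^*tW_g$ and of $W_gtW_g^*$ both equal $(\tr t/N)Id$.

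Fix an inner product on $G$. For an isometry $R:G\to H$ of inner product spaces, put $R_g=W_gR$ and $Q_g=R^*W_g^*$. Then $Q_gR_g=Id$ and (c) holds. Property (b) holds because $\sum_gR_gQ_g$ is a nonzero multiple of $Id$.

It remains to choose $R$ so that $R^*W_hR$ is small for all $h\ne0$. Take $R=OR_0$, with $R_0$ fixed and $O$ uniformly distributed in $SO(N)$. Each entry of $R^*W_hR$ in an orthonormal basis is a $2$-Lipschitz function of $O$ with mean zero. By concentration of measure on $SO(N)$ \cite[Section 6]{MS}, its modulus exceeds a given $\delta>0$ with probability at most $Ce^{-cN\delta^2}$, for absolute constants $C,c>0$. There are fewer than $N^2(\dim G)^2$ entries, so a suitable $R$ exists when $N$ is large.
\end{proof}

\begin{lem}\label{diag}
Let $(G_k)_{k\ge1}$ be a $1$-UFDD of $U$ and $T\in\mc L(U)$. There are $R,Q\in\mc L(U)$ and a bounded real sequence $(\lambda_k)$ such that $QR=Id$ and $\|QTR-\Lambda\|<1/2$, where $\Lambda$ acts on $G_k$ as multiplication by $\lambda_k$.
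\end{lem}

\begin{proof}
Apply Lemma \ref{pauli} to $G_k$ with $\varepsilon=2^{-k}$, obtaining $H_k$, $\Gamma_k$, $R_{k,g}$ and $Q_{k,g}$. Give $H_k$ the norm $\max_g\|Q_{k,g}x\|$, so that all these maps are contractions. Let $W$ be the completion of the finitely supported families $x=(x_{k,m})_{k\ge1,\,m\in\mb N}$, with $x_{k,m}\in H_k$, under
\[
\|x\|=\sup\Big\|\sum_kQ_{k,g_k}x_{k,m_k}\Big\|_U.
\]
The supremum is over all choices of one pair $(g_k,m_k)\in\Gamma_k\times\mb N$ for each $k$. The coordinates form a $1$-UFDD of $W$, and for fixed $k$ the copies of $H_k$ span a $c_0$-sum. Choose $\alpha:W\to U$ and $\beta:U\to W$ with $\beta\alpha=Id$, and put $T'=\beta T\alpha$.

Suppose that distinct integers $m(k,g)$ are given for $k\ge1$ and $g\in\Gamma_k$. For $u=\sum u_k\in U$, let $R'u$ have the entry $R_{k,g}u_k$ at each position $(k,m(k,g))$, and zeros elsewhere. For $x\in W$ put
\[
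Q'x=\sum_k\frac1{|\Gamma_k|}\sum_{g\in\Gamma_k}Q_{k,g}x_{k,m(k,g)}.
\]
For finitely supported $x$ this is an average of the vectors which define $\|x\|$, so $\|Q'\|\le1$. In each sum which defines $\|R'u\|$, the $k$-th term is either $u_k$ or has norm at most $2^{-k}\|u\|$, so $\|R'\|\le2$. Clearly $Q'R'=Id$.

We now choose the integers. For each $k$, take an infinite set $M_k$ along which the diagonal blocks of $T'$ at $(k,m)$ converge to some $t_k\in\mc L(H_k)$. Let $\lambda_kId$ be the average of the maps $Q_{k,g}t_kR_{k,g}$; then $|\lambda_k|\le\|T'\|$. For fixed $k$ and a fixed position $(l,m')$, the two blocks of $T'$ between $(k,m)$ and $(l,m')$ tend to $0$ as $m\to\infty$. For one of them this holds because the coordinates of a vector of $W$ tend to $0$. For the other it holds because bounded sequences in distinct summands of a $c_0$-sum are weakly null.

So, enumerating the pairs $(k,g)$, we can choose $m(k,g)\in M_k$ increasing so fast that the following numbers have total sum less than $1/2$: the norms of the blocks of $T'$ between distinct chosen positions, and the distances from the chosen diagonal blocks to the corresponding $t_k$. Then $\|Q'T'R'-\Lambda\|<1/2$. Take $R=\alpha R'$ and $Q=Q'\beta$.
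\end{proof}

Let $I$ be a complex structure on $\mf X_E$. Applying Lemma \ref{diag} to the entry $I_{22}$, we get $R:U\to\mf X_E$ and $Q:\mf X_E\to U$ with $QR=Id$ and $\|QIR-\Lambda\|<1/2$. In the notation of \eqref{cx},
\[
Q^IR^I=Id-i\,QIR\qquad\text{on }U_{\mb C}.
\]
Since the $\lambda_k$ are real, $Id-i\Lambda$ has the inverse $(Id+i\Lambda)(Id+\Lambda^2)^{-1}$, whose norm is at most $3/2$. So $Q^IR^I$ is invertible, and $U_{\mb C}$ embeds complementably into $\mf X_E^I$. As $U_{\mb C}\simeq U_{\mb C}\oplus U_{\mb C}$, we conclude that $\mf X_E^I\simeq\mf X_E^I\oplus U_{\mb C}$. \qed

\end{document}
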